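\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\title{Reconfiguration of Colorable Sets in\\ Permutation, Trapezoid, and Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sevstep}{\leftrightsquigarrow}
\newcommand{\TAR}{\mathsf{TAR}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\CSR}{\textsc{CSR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Colorable Set Reconfiguration} asks whether one $c$-colorable vertex set of a graph can be turned into another by local changes that keep the set large and $c$-colorable. The case $c=1$ is \textsc{Independent Set Reconfiguration}. Our main result is that this case, under token jumping and under token addition and removal, is solvable in polynomial time on permutation graphs. This was known when both sets are maximum independent sets. The algorithm is a Knuth--Bendix completion, which is efficient because planarity leaves only polynomially many minimal ways to improve a solution. We then show that the result extends neither to more colors nor to the next larger class. The problem is NP-complete on permutation graphs for every fixed $c\ge2$, and PSPACE-complete on trapezoid graphs for every fixed $c\ge1$. We also prove PSPACE-completeness on chordal graphs for every fixed $c\ge2$, which answers a question of Ito and Otachi. As a by-product, the directed cutwidth of planar $st$-graphs can be computed in polynomial time.
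\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether two solutions of a search problem are connected by small changes through feasible solutions (see~\cite{IDH,Nish}). \textsc{Independent Set Reconfiguration} is a central example. It is PSPACE-complete in general~\cite{HD,IDH}, and much work has gone into finding the graph classes on which it is tractable. Under token jumping, it is polynomial-time solvable on even-hole-free graphs~\cite{KMM}, claw-free graphs~\cite{BKW}, and cographs~\cite{BonCo}. It is NP-complete on bipartite graphs~\cite{LM} and PSPACE-complete on co-comparability graphs~\cite{KMM,IO}.

Ito and Otachi~\cite{IO} proposed to classify, on classes of perfect graphs, the more general problem of reconfiguring sets that induce $c$-colorable subgraphs. Three rules are in use (see Section~\ref{sec:pre}):
\begin{itemize}
\item $\TAR(k)$: a vertex enters or leaves the set, whose size never drops below $k$.
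\item $\TJ$: one vertex of the set is exchanged for another vertex.
\item $\TS$: the same, but the two vertices must be adjacent.
\end{itemize}
They solved the problem under $\TAR$ and $\TJ$ on interval graphs and proved it PSPACE-complete on co-comparability graphs. They left open the case of chordal graphs with fixed $c\ge2$.

Permutation graphs are the other classical family of co-comparability graphs, and there even the case $c=1$ has been open. Their independent sets are the increasing subsequences of a permutation. Aoike, Kiyomi, Kobayashi, and Otachi~\cite{AKKO} gave a polynomial-time algorithm for two \emph{longest} increasing subsequences. In that case all tokens can be pushed greedily in one direction. Smaller sets behave differently. Moving one group of tokens may need room that has first to be created elsewhere, and creating that room may need further room.

\subsection*{Our contribution}
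Table~\ref{tbl} summarizes the results. The main one is a polynomial-time algorithm for $c=1$ on permutation graphs, for sets of any size (Theorem~\ref{thm:main}). Permutation graphs are exactly the graphs that are both comparability and co-comparability graphs. The problem is hard on each of these two classes, since bipartite graphs are comparability graphs.

\begin{table}[ht]
\centering
\caption{Complexity under $\TAR$ and $\TJ$. Theorems~\ref{thm:trap} and~\ref{thm:chordal} also hold under $\TS$.}
\label{tbl}
\smallskip
\begin{tabular}{c|c|c|c}
 & $c=1$ & fixed $c\ge2$ & arbitrary $c$\\\hline
co-comparability & \multicolumn{3}{c}{PSPACE-c \cite{KMM,IO}}\\\hline
trapezoid & \multicolumn{3}{c}{PSPACE-c (Thm~\ref{thm:trap})}\\\hline
permutation & P (Thm~\ref{thm:main}) & \multicolumn{2}{c}{NP-c (Thm~\ref{thm:np})}\\\hline
chordal & P \cite{KMM} & PSPACE-c (Thm~\ref{thm:chordal}) & PSPACE-c \cite{IO}\\\hline
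interval & \multicolumn{3}{c}{P \cite{KMM,IO}}\\\hline
\end{tabular}
\end{table}

We represent an independent set by a lattice path and compute a canonical path in each component of the solution space. A path is not canonical exactly when some subpath can be improved using the available slack. Such improvements may be long and complicated. The key fact is that, for given endpoints and slack, at most \emph{two} paths are minimally improvable (Lemma~\ref{lem:two}). All of these can be generated by examining how shorter ones overlap.

We next determine how far this goes. On permutation graphs the problem is in NP for all $c$, and it is NP-complete for every fixed $c\ge2$ (Theorem~\ref{thm:np}). On trapezoid graphs, the standard common generalization of interval and permutation graphs, it is PSPACE-complete already for $c=1$ (Theorem~\ref{thm:trap}). Finally, it is PSPACE-complete on chordal graphs for every fixed $c\ge2$ (Theorem~\ref{thm:chordal}). This last statement was known under $\TS$~\cite{BKL}. Under $\TAR$ and $\TJ$ it fills the open entry in the table of~\cite{IO}.

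As a by-product, the maximum cumulative cost of a schedule can be minimized in pseudo-polynomial time for precedence orders of dimension two (Corollary~\ref{cor:seq}). This gives a polynomial-time algorithm for the directed cutwidth of planar $st$-graphs. Both problems were known to be tractable in the series-parallel case~\cite{AK,BJT}.

Several tools come from earlier work. Generating rewriting rules from overlaps is the method of Knuth and Bendix~\cite{KB}, and the induction in Lemma~\ref{lem:conf} follows Newman~\cite{New}. Aoike et al.~\cite{AKKO} also use canonical forms and local confluence, with rules that move one token. Wrochna~\cite{Wro} used string rewriting to prove hardness of reconfiguration. The uncrossing in Section~\ref{ssec:mono} adapts that of Bienstock and Seymour~\cite{BS}; related monotonicity results appear in~\cite{BW,LM}. Our lattice path problem is a directed relative of homotopy height~\cite{BW,CMO}, where cutting a sweep along a shortest path is a standard step.

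\section{Preliminaries}\label{sec:pre}

A vertex set $S$ of a graph $G$ is \emph{$c$-colorable} if it is a union of $c$ independent sets. We write $S+v$ and $S-v$ for adding and removing a vertex.

\subsection{Reconfiguration of colorable sets}
A \emph{$\TAR(k)$-sequence} is a sequence of $c$-colorable sets of size at least $k$ in which consecutive sets differ in one vertex. In a \emph{$\TJ$-sequence}, each $c$-colorable set arises from the previous one by replacing one vertex with another. It is a \emph{$\TS$-sequence} if these two vertices are always adjacent. We write $S\sevstep S'$ if $S$ and $S'$ are joined by a sequence under the rule in question.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[] \textbf{Problem:} \textsc{Colorable Set Reconfiguration} ($\CSR$)
\item[] \textbf{Input:} A graph $G$, an integer $c$, two $c$-colorable sets $S,S'$, and, under $\TAR$, an integer $k\le\min\{|S|,|S'|\}$.
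\item[] \textbf{Question:} Does $S\sevstep S'$ hold?
\end{itemize}
The problem is in PSPACE under each rule.

\begin{proposition}[\cite{KMM,IO}]\label{prop:tj}
Two $c$-colorable sets of size $k+1$ are joined by a $\TJ$-sequence if and only if they are joined by a $\TAR(k)$-sequence.
\end{proposition}

Our PSPACE-hardness proofs, like those for co-comparability graphs in~\cite{KMM,IO}, start from \textsc{Shortest Path Reconfiguration}. Let $s,t$ be vertices at distance $\ell\ge2$ in a graph, and let $D_j$ be the set of vertices at distance $j$ from $s$ and $\ell-j$ from $t$. A shortest $s$--$t$ path takes one vertex from each $D_j$.

\begin{proposition}[\cite{BonSP}]\label{prop:spr}
It is PSPACE-complete to decide whether one shortest $s$--$t$ path can be transformed into another through shortest $s$--$t$ paths by changing one vertex at a time.
\end{proposition}

\subsection{Graph classes}
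For points of the plane, write $p<q$ if both coordinates of $p$ are smaller than those of $q$. A graph is a \emph{trapezoid graph} if each vertex $v$ can be given a box, with lower left corner $\mathrm{lo}(v)$ and upper right corner $\mathrm{up}(v)$, so that distinct vertices $u,v$ are nonadjacent exactly when $\mathrm{up}(u)<\mathrm{lo}(v)$ or $\mathrm{up}(v)<\mathrm{lo}(u)$. It is a \emph{permutation graph} if the boxes can be taken to be points $(i,\pi(i))$ for a permutation $\pi$. Such a permutation can be found in polynomial time. Both classes are closed under joins: place one model northwest of the other. Permutation graphs are also closed under replacing a vertex by nonadjacent twins.

A graph is \emph{chordal} if all its induced cycles are triangles. All these graphs are perfect, so a set is $c$-colorable exactly when it contains no clique of size $c+1$. See~\cite{Gol,Spin} for these facts.

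\section{Colorable sets as lattice paths}

Consider the grid on $\{0,\dots,N\}^2$ with edges directed east and north. In this section and the next, a \emph{path} is a directed path in the grid. It is \emph{full} if it runs from $(0,0)$ to $(N,N)$. We write $P[x,y]$ for the subpath from $x$ to $y$. A \emph{flip} replaces two consecutive steps east--north by north--east (an \emph{upward} flip), or conversely.

Paths with the same ends meet the same antidiagonals, each in one point. We write $P\le Q$ if $P$ is nowhere higher than $Q$. The pointwise higher and lower paths are $P\vee Q$ and $P\wedge Q$. Together they use each edge as often as $P$ and $Q$ do. If $P\le Q$, then upward flips lead from $P$ to $Q$.

Let $X(P)$ be the set of unit cells that lie below a horizontal edge of $P$ in the same column. Under $X$, the relation $\le$ becomes inclusion, $\vee$ and $\wedge$ become union and intersection, and a flip adds or removes one cell.

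\subsection{The translation}
Let $G$ be an $n$-vertex permutation graph. Put $N=2n+1$ and place its vertices at the points $(2i,2\pi(i))$. A vertex set is independent exactly when it lies on a full path. Hence it is $c$-colorable exactly when it is \emph{covered} by a tuple $\mathbf P=(P_1,\dots,P_c)$ of full paths.

A tuple is \emph{sorted} if $P_1\le\dots\le P_c$. Any tuple can be sorted on each antidiagonal separately. This preserves the covered set, and it turns a flip of one path into a flip of one path. Sorted tuples are closed under componentwise $\vee$ and $\wedge$.

\begin{lemma}\label{lem:sub}
Let $\mathbf P,\mathbf Q$ be sorted tuples. Each vertex is covered by at least as many of $\mathbf P\vee\mathbf Q,\ \mathbf P\wedge\mathbf Q$ as of $\mathbf P,\ \mathbf Q$.
\end{lemma}
\begin{proof}
A vertex on $P_i$ or $Q_i$ is on $P_i\vee Q_i$ or $P_i\wedge Q_i$. Suppose that $z$ is on both $P_i$ and $Q_j$, say with $i\le j$. On its antidiagonal we have $Q_i\le z\le P_j$. Thus $z$ is on both $P_i\vee Q_i$ and $P_j\wedge Q_j$.
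\end{proof}

\begin{lemma}\label{lem:trans}
Let $S$ and $S'$ be sets of size at least $k$ covered by sorted tuples $\mathbf P$ and $\mathbf P'$, respectively. Then $S\sevstep S'$ under $\TAR(k)$ if and only if flips lead from $\mathbf P$ to $\mathbf P'$ through sorted tuples that cover at least $k$ vertices.
\end{lemma}
\begin{proof}
A flip exchanges two points $(x+1,y)$ and $(x,y+1)$, at most one of which is a vertex of $G$. So the covered set changes by at most one vertex. The sets covered by $\mathbf P$ and $\mathbf P'$ are reached from $S$ and $S'$ by additions. This proves the if part.

Of two consecutive sets in a $\TAR(k)$-sequence, one contains the other. For the only-if part it therefore suffices to connect any sorted tuples $\mathbf P,\mathbf Q$ covering a set $T$ through sorted tuples covering $T$. By Lemma~\ref{lem:sub}, we can go via $\mathbf P\vee\mathbf Q$, so assume $P_i\le Q_i$ for all $i$. Raise $P_1$ to $Q_1$, then $P_2$ to $Q_2$, and so on, and sort each intermediate tuple.

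Suppose that $P_i$ is being raised and that $z\in T$ is on none of $Q_1,\dots,Q_{i-1},P_{i+1},\dots,P_c$. Then $z$ is on some $P_j$ with $j\le i$ and on some $Q_l$ with $l\ge i$. On its antidiagonal, $z\le P_i\le Q_i\le z$. Hence the moving path keeps covering $z$.
\end{proof}

\subsection{Monotone improvements}\label{ssec:mono}
Let $\mathcal L$ be a family of subsets of $\{1,\dots,m\}$ that is closed under union and intersection. Let $f\colon\mathcal L\to\mathbb Z$ be \emph{submodular}, that is, $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$. To break ties, put
\[
\Phi(X)=(m+1)f(X)+|X|+\sum_{j\in X}2^{-j},
\]
and call $X$ \emph{better} than $Y$ if $\Phi(X)<\Phi(Y)$. The function $\Phi$ is submodular and injective, and $\Phi(X)\le\Phi(Y)$ implies $f(X)\le f(Y)$. Moreover, $\lfloor\Phi(X)\rfloor=(m+1)f(X)+|X|$, and therefore
\begin{equation}\label{eq:floor}
\lfloor\Phi(X)\rfloor\ne\lfloor\Phi(Y)\rfloor\quad\text{whenever }X\subsetneq Y.
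\end{equation}
A \emph{$B$-walk} is a sequence of members of $\mathcal L$ with $f\le B$ in which consecutive sets differ in at most one element. The classes of sets joined by $B$-walks are called \emph{components}.

\begin{lemma}\label{lem:mono}
Let $T_0,\dots,T_r$ be a $B$-walk with $T_0\subseteq T_i$ for all $i$. Then there is an increasing $B$-walk from $T_0$ to a set $Y\supseteq T_r$ with $\Phi(Y)\le\Phi(T_r)$.
\end{lemma}
\begin{proof}
We modify the sequence, requiring of its steps only that $|T_{i+1}\setminus T_i|\le1$. Suppose $T_i\not\subseteq T_{i+1}$, so that $i\ge1$. By submodularity and injectivity, $T_i\cap T_{i+1}$ is better than $T_i$, or $T_i\cup T_{i+1}$ is better than $T_{i+1}$. Make the corresponding replacement. This preserves the requirement on the steps, the bound $B$, and the containment of $T_0$. The last set can only be replaced by a better superset. Since $\sum_i\Phi(T_i)$ decreases, the process ends with an increasing walk.
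\end{proof}

The same proof works with all inclusions reversed.

\begin{lemma}\label{lem:improve}
Suppose that a $B$-walk leads from $U$ to a better set. Then there is a strictly increasing or strictly decreasing $B$-walk $U=T_0,\dots,T_r=Y$ with $r\ge1$ such that
\begin{enumerate}
\item[(a)] $U$ is the best member of $\mathcal L$ between $U$ and $T_{r-1}$, and
\item[(b)] $Y$ is the best member of $\mathcal L$ between $U$ and $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_0=U,R_1,\dots$ be the given walk. Applying submodularity to $U$ and the last set shows that there is a first index $j$ for which $R_j\cup U$ or $R_j\cap U$ is better than $U$. Assume that it is $R_j\cup U$; the other case is symmetric. A step changes only one of the two sets, so no $R_i\cap U$ with $i\le j$ is better than $U$. Hence $\Phi(R_i\cup U)\le\Phi(R_i)$ for $i\le j$, and these unions form a $B$-walk. By Lemma~\ref{lem:mono}, some increasing $B$-walk leads from $U$ to a better set. Let $T_0,\dots,T_r=Y$ be a shortest one.

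For $j\in\{r-1,r\}$, let $Z$ be the best member between $U$ and $T_j$. For $i\le j$, the set $T_i\cup Z$ is not better than $Z$, so $\Phi(T_i\cap Z)\le\Phi(T_i)$. The sets $T_i\cap Z$ thus form an increasing $B$-walk from $U$ to $Z$. If $Z$ is better than $U$, the minimality of $r$ gives $Z=Y$. This proves (a) and (b).
\end{proof}

\begin{corollary}\label{cor:inNP}
$\CSR$ under $\TAR$ and $\TJ$ is in NP on permutation graphs, even if $c$ is a part of the input.
\end{corollary}
\begin{proof}
We may assume $c\le n$. Identify a sorted tuple with the set of pairs $(i,C)$ with $C\in X(P_i)$, so that $m=cN^2$. Let $f$ be minus the number of covered vertices. It is submodular by Lemma~\ref{lem:sub}. Put $B=-k$. By Lemma~\ref{lem:improve} and~\eqref{eq:floor}, a tuple that is not the best of its component can decrease $\lfloor\Phi\rfloor$ within $m$ flips. As $\lfloor\Phi\rfloor$ takes $O(nm)$ values, every component has diameter $O(nm^2)$. By the proof of Lemma~\ref{lem:trans}, a yes-instance has a $\TAR(k)$-sequence of polynomial length. Proposition~\ref{prop:tj} covers $\TJ$.
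\end{proof}

\section{Independent sets in permutation graphs}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
Given a permutation graph and independent sets $S$ and $S'$, it can be decided in polynomial time whether $S\sevstep S'$ under $\TAR(k)$, and likewise under $\TJ$. A $\TAR(k)$-sequence can be found in polynomial time if one exists.
\end{theorem}

We solve a more general problem. Give each grid edge a cost in $\{0,\dots,W\}$, and let $f(P)$ be the total cost of a path $P$. For paths with the same ends,
\begin{equation}\label{eq:mod}
f(P\vee Q)+f(P\wedge Q)=f(P)+f(Q).
\end{equation}
So Section~\ref{ssec:mono} applies to the paths with given ends, identified with the sets $X(P)$. We use one numbering of the $m=N^2$ cells for all pairs of ends. Then $f$, $\Phi$, and $\lfloor\Phi\rfloor$ are additive under concatenation of paths.

\begin{theorem}\label{thm:grid}
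Given two full paths and an integer $B_0$, one can decide whether they are joined by a $B_0$-walk, and find such a walk, in time polynomial in $N$ and $W$.
\end{theorem}

Theorem~\ref{thm:main} follows. Give cost $0$ to the edges entering a vertex of $G$ and cost $1$ to all other edges, put $B_0=2N-k$, and apply Lemma~\ref{lem:trans} and Proposition~\ref{prop:tj}.

We first bound the number of minimally improvable paths (Section~\ref{ssec:two}). We then show how to compute them (Section~\ref{ssec:table}) and how to use them (Section~\ref{ssec:use}).

\subsection{Minimally improvable paths}\label{ssec:two}
For a path $U$ and an integer $h\ge0$, let $U^h$ be the best path reachable from $U$ by an $(f(U)+h)$-walk. We call $U$ \emph{$h$-improvable} if $U^h\ne U$. If a subpath of $P$ is $h$-improvable, then so is $P$. We call $U$ \emph{$h$-minimal} if it is $h$-improvable and no proper subpath is.

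\begin{lemma}\label{lem:two}
For all grid points $p,q$ and every $h$, at most two paths from $p$ to $q$ are $h$-minimal.
\end{lemma}
\begin{proof}
Let $U$ be an $h$-minimal path from $p$ to $q$. Take a walk $U=T_0,\dots,T_r=Y$ from Lemma~\ref{lem:improve}, with $B=f(U)+h$. Call $U$ \emph{rising} or \emph{falling} according to the direction of this walk. We show that at most one path is rising. The argument for falling paths is its mirror image. So let $U$ be rising.

\begin{claim}\label{clm:lens}
$U$ and $Y$ have no common vertex other than $p$ and $q$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:lens}]
Another common vertex $z$ would lie on every $T_i$. By symmetry, assume that the last flip takes place after $z$. The path $Y[p,z]\,U[z,q]$ lies between $U$ and $T_{r-1}$, so (a) gives $\Phi(U[p,z])\le\Phi(Y[p,z])$. The path $U[p,z]\,Y[z,q]$ lies between $U$ and $Y$, so (b) gives the opposite inequality. Hence $U[p,z]=Y[p,z]$, and all flips take place after $z$. Then $U[z,q]$ is $h$-improvable, a contradiction.
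\end{proof}

In particular, a rising path begins with a step east and ends with a step north. Suppose that $U'\ne U$ is another rising $h$-minimal path from $p$ to $q$. The two paths share their first and last edges. Let $x\ne p$ be the vertex where they first part. Exchanging their names if necessary, assume that $U$ leaves $x$ eastward and $U'$ leaves it northward. We keep the notation $T_i,Y$ for the walk of $U$.

By Claim~\ref{clm:lens}, $x$ is strictly below $Y$. Let $z$ be the first vertex of $U'$ after $x$ that lies on $U$ or $Y$. Between $x$ and $z$, the path $U'$ runs strictly between $U$ and $Y$. Since $U$ and $U'$ share their last edge, $z\ne q$.

Assume first that $z$ is on $U$, and put $Z=U[p,x]\,U'[x,z]\,U[z,q]$. Except at its ends, $Z$ is strictly below $Y$. Thus $U\le Z\le T_{r-1}$, and $U$ is better than $Z$ by (a). For $i<r$, the path $T_i\vee Z$ lies between $U$ and $T_{r-1}$, so it costs at least $f(U)$. By~\eqref{eq:mod},
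\[
f(T_i\wedge Z)=f(T_i)+f(Z)-f(T_i\vee Z)\le f(Z)+h.
\]
The paths $T_i\wedge Z$, for $i=r-1,\dots,0$, form a walk from $Z$ to $U$, and they differ only between $x$ and $z$. Hence $U'[x,z]$ is $h$-improvable.

Assume next that $z$ is on $Y$, and put $Z=U'[p,z]\,Y[z,q]$. Then $U\le Z\le Y$ and $Z\ne Y$, so $Y$ is better than $Z$ by (b). For $i<r$, the path $T_i\wedge Z$ lies between $U$ and $T_{r-1}$. Therefore
\[
f(T_i\vee Z)=f(T_i)+f(Z)-f(T_i\wedge Z)\le f(Z)+h.
\]
Also, $T_r\vee Z=Y$ costs at most $f(Z)$. The paths $T_i\vee Z$, for $i=0,\dots,r$, form a walk from $Z$ to $Y$, and they differ only before $z$. Hence $U'[p,z]$ is $h$-improvable.

In both cases a proper subpath of $U'$ is $h$-improvable, a contradiction.
\end{proof}

\subsection{Computing the minimally improvable paths}\label{ssec:table}
We may assume $B_0\le2NW$. The \emph{table} consists of all triples $(U,h,U^h)$ such that $U$ is $h$-minimal and $f(U)+h\le B_0$. By Lemma~\ref{lem:two}, it has $O(N^5W)$ entries. We fill it in order of increasing length of $U$. Paths with at most two edges are handled by inspection.

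Fix ends $p,q$ at distance at least three and an integer $B\le B_0$. Let $\mathcal P$ be the set of paths from $p$ to $q$ of cost at most $B$. The \emph{slack} of $P\in\mathcal P$ is $h(P)=B-f(P)$. We write $P\to Q$ if $Q$ arises from $P$ by replacing an $h(P)$-minimal \emph{proper} subpath $U$ by $U^{h(P)}$. Costs are nonnegative, so the required entry is already in the table. The path $Q$ is in the same component of $\mathcal P$ as $P$.

By Lemma~\ref{lem:improve}, $U^{h(P)}$ is at least as good as some path that is comparable with $U$ and better than $U$. By~\eqref{eq:floor}, each step $P\to Q$ therefore decreases $\lfloor\Phi\rfloor$. After $O(N^3W)$ steps we reach a \emph{terminal} path, to which no step applies. We fix any rule for choosing the steps and denote the terminal path reached from $P$ by $t(P)$.

An \emph{overlap} consists of a path $P\in\mathcal P$ together with a proper prefix and a proper suffix that share an edge and are both $h(P)$-minimal. It gives two steps $P\to Q_1$ and $P\to Q_2$. Let $H$ be the graph formed by the edges $\{t(Q_1),t(Q_2)\}$ over all overlaps. For terminal paths, write $R\equiv R'$ if they are equal or connected in $H$.

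\begin{lemma}\label{lem:conf}
Two paths $P,Q\in\mathcal P$ are joined by a $B$-walk if and only if $t(P)\equiv t(Q)$.
\end{lemma}
\begin{proof}
Steps and edges of $H$ stay within a component, which gives the if part.

Call two paths \emph{close} if they are joined by a $B$-walk that keeps the first edge fixed, or by one that keeps the last edge fixed. We first observe that close paths have a common descendant under $\to$. Say the first edge $e$ is fixed, and let $V$ be the best path that the parts after $e$ can reach by $(B-f(e))$-walks. As long as the part after $e$ is not $V$, it is improvable with the current slack. It then contains a minimal such subpath, which we replace. In this way both paths descend to $eV$.

We now show, by induction on $\Phi(P)$, that all terminal descendants of $P$ are equivalent under $\equiv$. By the observation, close paths for which this is known have equivalent values of $t$. Let $P\to Q_1$ and $P\to Q_2$ replace subpaths $U_1$ and $U_2$. By induction, it suffices to prove $t(Q_1)\equiv t(Q_2)$.

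If $U_1$ and $U_2$ both avoid the first edge, or both avoid the last edge, then $Q_1$ and $Q_2$ are close. Otherwise one is a prefix and the other is a suffix. If they share an edge, the definition of $H$ applies. If they do not, let $R$ be obtained by making both replacements. Since $f(Q_1)\le f(P)$, the walk that improves $U_2$ can be performed in $Q_1$ within cost $B$. So $R$ is close to $Q_1$, and likewise to $Q_2$. All three paths are better than $P$, and hence $t(Q_1)\equiv t(R)\equiv t(Q_2)$.

Finally, a flip in a path with at least three edges keeps the first or the last edge. Thus consecutive paths of a $B$-walk are close, and the only-if part follows.
\end{proof}

A path $P\in\mathcal P$ is $h(P)$-minimal exactly when it is terminal and is not the best path of its component. The best path of a component is terminal. By Lemma~\ref{lem:conf}, the $h(P)$-minimal paths $P$ are therefore exactly the vertices of $H$ that are not the best vertex of their connected component of $H$, and that best vertex is $P^{h(P)}$. This gives all entries with ends $p,q$ and $f(U)+h=B$.

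An overlap, together with its value of $B$, is determined by two table entries with the same $h$. Over the whole computation there are thus $O(N^9W)$ overlaps. One step $\to$ takes time $O(N^3)$, since we compare each subpath with at most two entries. Hence the table is built in time $O(N^{15}W^2)$.

\subsection{Deciding reachability and finding a sequence}\label{ssec:use}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Build the table. Given a full path of cost at most $B_0$, apply replacements with the current slack as long as possible, now also allowing the whole path to be replaced. The result is not improvable, so it is the best path of its component. We do this for both input paths and compare the results.

To find a walk, it suffices to move from a path $U$ that is not the best of its component to a better path comparable with $U$. By~\eqref{eq:floor}, $O(N^3W)$ such moves reach the best path.

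For any $T$ of cost at most $B_0$, we can test whether some $B_0$-walk that starts at $T$ and stays above $T$ reaches a path better than $U$. Give cost $B_0+1$ to every edge that lies on no full path above $T$, and compute the best path in the component of $T$. There is a symmetric test for walks below $T$. By Lemma~\ref{lem:improve}, one of the two tests, say the first, succeeds for $T=U$. If it succeeds for $T$ and $T$ is not yet better than $U$, then by Lemma~\ref{lem:mono} it succeeds for some upward flip of $T$ of cost at most $B_0$. We try all upward flips. After at most $N^2$ rounds we have a better path above $U$.
\end{proof}

The theorem also applies to a classical sequencing problem. An order has \emph{dimension at most two} if it is the intersection of two linear orders.

\begin{corollary}\label{cor:seq}
Given an $n$-element order of dimension at most two with integer weights in $[-W,W]$, the minimum over all linear extensions of the maximum weight of a prefix can be computed in time polynomial in $n$ and $W$.
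\end{corollary}
\begin{proof}
Two linear orders defining the order can be found in polynomial time~\cite{Gol}. Use them to put one element in each row and column of cells of the grid with $N=n$, so that $u$ precedes $v$ exactly when $u$ is southeast of $v$. The elements below a full path $P$ form a down-set $I(P)$.

In the column of an element of weight $w$, give cost $W+w$ to the horizontal edges above it and cost $W$ to those below it. Vertical edges cost $0$. Then $f(P)$ is $nW$ plus the weight of $I(P)$.

An increasing walk from the lowest to the highest full path yields a linear extension. Conversely, a linear extension yields such a walk through the lowest paths lying above its prefixes. By Lemma~\ref{lem:mono}, the word ``increasing'' can be dropped. So Theorem~\ref{thm:grid} decides each possible bound on the prefix weights.
\end{proof}

The \emph{directed cutwidth} of an acyclic digraph is the minimum, over topological orders, of the maximum number of arcs leaving a prefix. It is the special case in which each weight is the outdegree minus the indegree. The reachability order of a planar $st$-graph has dimension at most two~\cite{Kam}. Hence its directed cutwidth can be computed in polynomial time.

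\section{NP-completeness on permutation graphs for $c\ge2$}

\begin{theorem}\label{thm:np}
For every fixed $c\ge2$, $\CSR$ under $\TAR$ and under $\TJ$ is NP-complete on permutation graphs.
\end{theorem}
\begin{proof}
Membership is Corollary~\ref{cor:inNP}. For hardness we use polynomially bounded vertex weights and require the \emph{weight} of each set to be at least $k$. To remove the weights, replace each vertex $v$ by $w(v)$ nonadjacent twins. A weighted step is simulated by adding or removing the twins one at a time. Conversely, the vertices having a twin in the current set give a weighted sequence.

Let $c=2$ for now. We reduce from \textsc{Independent Set}. Let $F$ have vertices $1,\dots,n$ and edges $e_1,\dots,e_m$, where $m\ge1$, and let $1\le r\le n$ be the required size. Put $M=2n+2$. The graph $G$ consists of the disjoint paths
\[
Q=b_1a_1b_2a_2\cdots b_Ma_M,\qquad
R_i=y_{i,1}x_{i,1}y_{i,2}x_{i,2}\cdots y_{i,2m}x_{i,2m}z_i\quad(1\le i\le n+1),
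\]
and the following further edges. Each vertex of $R_i-z_i$ is adjacent to $a_{2i-1},b_{2i-1},a_{2i},b_{2i}$. For $i\le n$, each vertex of $R_i$ is adjacent to $b_{2i+1}$.

\begin{claim}\label{clm:perm}
$G$ is a permutation graph.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:perm}]
We give a horizontal and a vertical order that disagree exactly on the edges. For $Q$ they are
\[
b_1,b_2,a_1,b_3,a_2,\dots,b_M,a_{M-1},a_M\qquad\text{and}\qquad a_1,b_1,a_2,b_2,\dots,a_M,b_M.
\]
For $R_i$, omitting the index $i$, they are
\[
y_1,y_2,x_1,y_3,x_2,\dots,y_{2m},x_{2m-1},z,x_{2m}\qquad\text{and}\qquad x_1,y_1,\dots,x_{2m},y_{2m},z.
\]
In the horizontal order of $Q$, insert the list of $R_i$ directly after $a_{2i}$. In the vertical order, insert the list of $R_i-z_i$ directly before $a_{2i-1}$, and insert $z_i$ directly after $b_{2i}$.
\end{proof}

Let $Z=n(m+2)$, $\Delta=2(n+1)Z+1$, and $d_j=rj+1$. Put $p_{i,0}=0$. For $1\le j\le m$, let $p_{i,j}=j+1$ if $i\in e_j$, and $p_{i,j}=j$ otherwise. The weights are
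\begin{align*}
&w(x_{i,2j-1})=w(x_{i,2j})=w(y_{i,2j})=\Delta-d_j, && w(y_{i,2j-1})=\Delta-d_j-(p_{i,j}-p_{i,j-1}),\\
&w(a_l)=w(b_l)=\Delta-(n+1)Z\quad(l<M), && w(a_M)=\Delta-(n-r+1)Z+1,
\end{align*}
and $w(z_i)=Z$. Let $S$ consist of all vertices $x_{i,l}$, $a_l$, and $z_i$. Finally, put $w(b_M)=w(S)$, $S'=\{b_M\}$, and $k=w(S)-\Delta$. The \emph{loss} of a set $T$ is $w(S)-w(T)$, so the loss must never exceed $\Delta$.

The sets $\{a_l,b_l\}$ and $\{x_{i,l},y_{i,l}\}$ are called \emph{pairs}. A set is \emph{tidy} if it contains neither $b_M$ nor an edge of $Q$ or of any $R_i-z_i$. The only possible triangles in a tidy set are the triples $\{x_{i,2m},z_i,b_{2i+1}\}$. Each pair and each $z_i$ contributes a nonnegative amount to the loss of a tidy set, and an empty pair contributes more than $\Delta/2$. Hence a tidy set of loss at most $\Delta$ has at most one empty pair.

Assume that $F$ has an independent set $K$ of size $r$. To \emph{replace} a vertex means to remove it and then add the other vertex of its pair. For $j=1,\dots,m$, first replace $x_{i,2j-1}$ for all $i\in K$, and then replace $x_{i,2j}$ for all $i\in K$. Before each removal the loss is at most $\sum_{i\in K}p_{i,j}\le d_j$, so the step is allowed. At the end, the loss is at most $r(m+1)<Z$. Now remove $z_i$ for all $i\le n$ outside $K$. The loss is then at most $(n-r+1)Z-1$, which allows us to replace $a_1,\dots,a_M$ in this order. No triangle arises. Removing everything but $b_M$ gives $S'$.

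Conversely, let $S=T_0,T_1,\dots$ be a sequence ending in $S'$. Let $T_{\tau+1}$ be its first set that is not tidy, and put $T=T_\tau$, so that $T\subset T_{\tau+1}$. The ends of every edge of $Q$ or of $R_i-z_i$ have two whole pairs among their common neighbors. If $T_{\tau+1}$ contained such an edge, these two pairs would be empty in $T$. Therefore $T_{\tau+1}=T+b_M$ and $a_{M-1},a_M\notin T$. So the last pair of $Q$ is the only empty pair of $T$. Going backward along $Q$, we find $b_{M-1},\dots,b_1\in T$.

Let $K=\{i\le n: z_i\in T\}$. From $w(a_M)+(n-|K|)Z\le\Delta$ we get $|K|\ge r$. For $i\in K$ we have $x_{i,2m}\notin T$, and hence $y_{i,2m},\dots,y_{i,1}\in T$.

Fix $j$, and let $\sigma<\tau$ be the last index such that $T_\sigma$ misses $y_{i,2j}$ for some $i\in K$. The next step adds this vertex, so its pair is the only empty pair of $T_\sigma$. The tidy set $T_{\sigma+1}\supset T_\sigma$ contains $y_{i,2j}$ for all $i\in K$. Consequently, $x_{i,2j-1}\notin T_\sigma$ and $y_{i,2j-1},\dots,y_{i,1}\in T_\sigma$ for all $i\in K$. The loss of $T_\sigma$ is thus at least $\Delta-d_j+\sum_{i\in K}p_{i,j}$. This gives
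\[
j|K|+|K\cap e_j|\le rj+1 .
\]
As $|K|\ge r$, the set $K$ contains at most one end of $e_j$. Hence $K$ is independent in $F$.

For $c>2$, add $c-2$ universal vertices of weight $\Delta+1$ to $G$ and to $S$, before defining $w(b_M)$ and $k$. Every tidy set of loss at most $\Delta$ contains all of them, so the same proof applies. For $\TJ$, pass to the unweighted instance, shrink $S$ and $S'$ to size $k+1$ by removals, and apply Proposition~\ref{prop:tj}.
\end{proof}

\section{Trapezoid graphs}

In a trapezoid graph, a vertex meets its predecessors and its successors through two different corners. We use this freedom to simulate a machine with two stacks.

\begin{theorem}\label{thm:trap}
For every fixed $c\ge1$, $\CSR$ under each of $\TS$, $\TJ$, and $\TAR$ is PSPACE-complete on trapezoid graphs.
\end{theorem}
\begin{proof}
Let $c=1$ first. Take an instance of Proposition~\ref{prop:spr} with paths $P$ and $P'$. Let $E_j$ be the set of edges $(u,v)$ with $u\in D_{j-1}$ and $v\in D_j$.

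We create \emph{blocks} $1,\dots,\ell-1$. Block $j$ has the \emph{low labels} $E_j$ and the \emph{high labels} $E_{j+1}$. A pair of a low label $(u,v)$ and a high label $(v',w)$ is \emph{good} if $(u,v')\in E_j$ and $(v,w)\in E_{j+1}$, and \emph{bad} otherwise. The block is a list of \emph{gates}: one that \emph{forbids} each bad pair, and one that forbids nothing. Number all gates $1,\dots,g$, block by block.

The graph $G$ has cliques $L_0,\dots,L_g$. A vertex of $L_i$ has a \emph{left label} at gate $i$ and a \emph{right label} at gate $i+1$, whenever these gates exist. Its labels are both low or both high, and the vertex is called low or high accordingly.
\begin{itemize}
\item If gates $i$ and $i+1$ are in the same block, $L_i$ has one vertex for each label of the block, carrying it on both sides.
\item If they are in different blocks, $L_i$ has one vertex for each left label $(u,v)$ and right label $(v,w)$ of the same kind.
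\item $L_0$ has one vertex for each low label of gate $1$, and $L_g$ has one for each high label of gate $g$.
\end{itemize}
Consider a vertex of $L_{i-1}$ with right label $\alpha$ and a vertex of $L_i$ with left label $\beta$. They are nonadjacent exactly when $\alpha=\beta$, or $\alpha$ is low, $\beta$ is high, and gate $i$ does not forbid $(\alpha,\beta)$. There are no edges between nonconsecutive cliques.

\begin{claim}\label{clm:trap}
$G$ is a trapezoid graph.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:trap}]
At gate $i$, number the low labels $1,\dots,\lambda$ and the high labels $1,\dots,\mu$ so that the forbidden pair, if any, is $(\lambda,1)$. Put $\delta=1/2$ if there is such a pair and $\delta=0$ otherwise. Represent the low label $a$ by the point $(a,-a)$ and the high label $b$ by $(\lambda+b-1-\delta,\ \mu+1-b)$. Then $\alpha$ and $\beta$ satisfy the condition for nonadjacency exactly when the point of $\alpha$ is coordinatewise at most the point of $\beta$.

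Translate the points of each gate far to the northeast of those of the previous gate. Let $\mathrm{up}(v)$ be the point of the right label of $v$, and let $\mathrm{lo}(v)$ be the point of its left label plus $(1/4,1/4)$. The missing corners for $L_0$ and $L_g$ are placed far southwest and far northeast, respectively. These boxes represent $G$.
\end{proof}

Call an independent set of size $g+1$ a \emph{state}. It has one vertex in each clique, so every jump between states is a slide. Its vertices are low before some gate and high after it. We say that the \emph{head} is at this gate. If the head is in block $j$, the low vertices spell a path $v_0\cdots v_j$ from $s$, and the high vertices spell a path $v'_j\cdots v'_\ell$ to $t$. The only further restriction is that the gate does not forbid the \emph{current pair} $((v_{j-1},v_j),(v'_j,v'_{j+1}))$. Define the \emph{left word} and the \emph{right word} of the state as
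\[
v_0\cdots v_{j-1}\,v'_j\,v'_{j+1}\cdots v'_\ell\qquad\text{and}\qquad v_0\cdots v_{j-1}\,v_j\,v'_{j+1}\cdots v'_\ell .
\]
They differ in at most one vertex, and both are paths exactly when the current pair is good.

A label is held fixed by a neighboring vertex of the same kind. The possible jumps between states are therefore the following.
\begin{enumerate}
\item The head moves to an adjacent gate of its block, and both words stay the same.
\item The head is at the first gate of block $j$ and $v_j$ changes, which keeps the left word. Or it is at the last gate and $v'_j$ changes, which keeps the right word.
\item The head moves between the last gate of block $j$ and the first gate of block $j+1$. The right word of the former state is the left word of the latter.
\end{enumerate}
For a shortest $s$--$t$ path $Q$, let $\phi(Q)$ be the state with the head at gate $1$ and both words equal to $Q$. We show that $P$ can be transformed into $P'$ if and only if $\phi(P)\sevstep\phi(P')$.

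Suppose that two paths $Q,Q'$ differ only in $D_j$. Starting from $\phi(Q)$, move the head to the first gate of block $j$, with the low vertices following $Q$. Change $v_j$ to the vertex of $Q'$, move to the last gate of the block, and change $v'_j$ likewise. Then return to gate $1$, with the high vertices following $Q'$. The current pair is always good, so we reach $\phi(Q')$.

For the converse, call a word \emph{reachable} if it is a path into which $P$ can be transformed. Call a state \emph{certified} if one of the following holds:
\begin{itemize}
\item its left word is reachable, and no earlier gate of the current block forbids the current pair;
\item its right word is reachable, and no later gate of the current block forbids the current pair.
\end{itemize}
Jumps of type 1 preserve each of the two conditions. At the first gate of a block, the second condition implies that the current pair is good, and hence that the left word is reachable as well. So a state with the head at a first gate is certified exactly when its left word is reachable. The symmetric statement holds at a last gate. Thus jumps of types 2 and 3 also preserve certification. Since $\phi(P)$ is certified, $\phi(P)\sevstep\phi(P')$ implies that $P'$ is reachable.

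This proves the theorem for $c=1$ under $\TS$ and $\TJ$. For $c\ge2$, join $G$ with a complete multipartite graph having $c-1$ parts of size two, and add all the new vertices to both sets. A jump from such a set must enter some $L_i$. It creates a clique of size $c+1$ unless it starts in $L_i$ and results in a state. So the possible jumps are the same as before. Proposition~\ref{prop:tj} gives the result under $\TAR$.
\end{proof}

\section{Chordal graphs}

For $c=1$, any two independent sets of the same size in a chordal graph are connected under $\TJ$~\cite{KMM}. With a second color, a simplicial vertex can forbid a chosen pair of adjacent vertices, and this suffices for hardness.

\begin{theorem}\label{thm:chordal}
For every fixed $c\ge2$, $\CSR$ under each of $\TS$, $\TJ$, and $\TAR$ is PSPACE-complete on chordal graphs.
\end{theorem}
\begin{proof}
Take an instance of Proposition~\ref{prop:spr}. For $1\le j\le\ell$, let $C_j$ be a set of $c-2$ new vertices, and make $K_j=D_{j-1}\cup C_j\cup D_j$ a clique. This gives an interval graph with clique path $K_1,\dots,K_\ell$. For all $u\in D_{j-1}$ and $v\in D_j$ that are nonadjacent in the input graph, add a \emph{guard} with neighborhood $C_j\cup\{u,v\}$. Guards are simplicial, so the resulting graph is chordal.

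For a word $P=v_0\cdots v_\ell$ with $v_j\in D_j$, let $\phi(P)$ consist of its vertices, all sets $C_j$, and all guards. This set has exactly $c$ vertices in each $K_j$. It contains a clique of size $c+1$ exactly when it contains the whole neighborhood of a guard. Hence it is $c$-colorable if and only if $P$ is a path of the input graph.

Let $P$ be such a path, and consider a jump from $\phi(P)$. It enters some $D_j$ with $0<j<\ell$. The new vertex lies in both $K_j$ and $K_{j+1}$, so the removed vertex lies in $K_j\cap K_{j+1}=D_j$. Thus the jumps from $\phi(P)$ are all slides, and they lead exactly to the sets $\phi(P')$ for paths $P'$ that differ from $P$ in one vertex. This proves the theorem under $\TS$ and $\TJ$, and Proposition~\ref{prop:tj} gives it under $\TAR$.
\end{proof}

In a chordal graph, the $2$-colorable sets are the complements of the feedback vertex sets. Therefore \textsc{Feedback Vertex Set Reconfiguration} is PSPACE-complete on chordal graphs, which answers the form of the question singled out in~\cite{IO}.

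\section{Concluding remarks}

Under $\TAR$ and $\TJ$, the complexity of \textsc{Colorable Set Reconfiguration} is now known for every $c$ on permutation, trapezoid, and chordal graphs.

Our algorithm does not cover $\TS$. Bria\'nski, Felsner, Hodor, and Micek~\cite{BFHM} proposed that token sliding of independent sets is polynomial-time solvable on permutation graphs, and this remains open. Under $\TS$, slack cannot be passed freely between distant parts of a path, whereas our table relies on a single global slack. Theorem~\ref{thm:trap} shows that a positive answer cannot extend to trapezoid graphs unless $\mathrm{P}=\mathrm{PSPACE}$.

We have made no attempt to optimize the exponent in Theorem~\ref{thm:main}, and the sequences we find need not be shortest. It would be interesting to know whether shortest sequences can be found in polynomial time, and whether Corollary~\ref{cor:seq} holds with weights given in binary.

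\begin{thebibliography}{99}
\small
\bibitem{AK} H.~M. Abdel-Wahab and T.~Kameda. Scheduling to minimize maximum cumulative cost subject to series-parallel precedence constraints. \emph{Oper. Res.} 26, 1978.
\bibitem{AKKO} Y.~Aoike, M.~Kiyomi, Y.~Kobayashi, and Y.~Otachi. Finding a reconfiguration sequence between longest increasing subsequences. arXiv:2310.01066, 2023.
\bibitem{BKL} R.~Belmonte, E.~J. Kim, M.~Lampis, V.~Mitsou, Y.~Otachi, and F.~Sikora. Token sliding on split graphs. \emph{Theory Comput. Syst.} 65, 2021.
\bibitem{BS} D.~Bienstock and P.~Seymour. Monotonicity in graph searching. \emph{J. Algorithms} 12, 1991.
\bibitem{BJT} H.~L. Bodlaender, L.~Jaffke, and J.~A. Telle. Typical sequences revisited: computing width parameters of graphs. arXiv:1905.03643, 2019.
\bibitem{BonSP} P.~Bonsma. The complexity of rerouting shortest paths. \emph{Theoret. Comput. Sci.} 510, 2013.
\bibitem{BonCo} P.~Bonsma. Independent set reconfiguration in cographs and their generalizations. \emph{J. Graph Theory} 83, 2016.
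\bibitem{BKW} P.~Bonsma, M.~Kami\'nski, and M.~Wrochna. Reconfiguring independent sets in claw-free graphs. In \emph{SWAT}, 2014.
\bibitem{BFHM} M.~Bria\'nski, S.~Felsner, J.~Hodor, and P.~Micek. Reconfiguring independent sets on interval graphs. arXiv:2105.03402, 2021.
\bibitem{BW} G.~Brightwell and P.~Winkler. Submodular percolation. \emph{SIAM J. Discrete Math.} 23, 2009.
\bibitem{CMO} E.~W. Chambers, A.~de~Mesmay, and T.~Ophelders. On the complexity of optimal homotopies. In \emph{SODA}, 2018.
\bibitem{Gol} M.~C. Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. 2nd edition, Elsevier, 2004.
\bibitem{HD} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.} 343, 2005.
\bibitem{IDH} T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.} 412, 2011.
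\bibitem{IO} T.~Ito and Y.~Otachi. Reconfiguration of colorable sets in classes of perfect graphs. In \emph{SWAT}, 2018. arXiv:1802.06511.
\bibitem{Kam} T.~Kameda. On the vector representation of the reachability in planar directed graphs. \emph{Inform. Process. Lett.} 3, 1975.
\bibitem{KMM} M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.} 439, 2012.
\bibitem{KB} D.~E. Knuth and P.~B. Bendix. Simple word problems in universal algebras. In \emph{Computational Problems in Abstract Algebra}, Pergamon, 1970.
\bibitem{LM} D.~Lokshtanov and A.~E. Mouawad. The complexity of independent set reconfiguration on bipartite graphs. \emph{ACM Trans. Algorithms} 15, 2019.
\bibitem{New} M.~H.~A. Newman. On theories with a combinatorial definition of ``equivalence''. \emph{Ann. of Math.} 43, 1942.
\bibitem{Nish} N.~Nishimura. Introduction to reconfiguration. \emph{Algorithms} 11, 2018.
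\bibitem{Spin} J.~P. Spinrad. \emph{Efficient Graph Representations}. AMS, 2003.
\bibitem{Wro} M.~Wrochna. Reconfiguration in bounded bandwidth and tree-depth. \emph{J. Comput. Syst. Sci.} 93, 2018.
\end{thebibliography}

\end{document}
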